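# A maximum principle proof of convergence for the critical fast diffusion equation with a Brezis–Nirenberg term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Xiong proved that positive solutions of the Sobolev critical fast diffusion equation with a Brezis–Nirenberg term converge, after rescaling, to an extinction profile, with a rate for the relative error in $C^2$. We give a short proof of their theorem that uses no blow-up analysis. Concentration is excluded by comparing the solution with its Kelvin transforms and with one radial barrier. The uniform boundary estimates are also obtained from a barrier.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$. Throughout,
$$n\ge4,\qquad p=\frac{n+2}{n-2},\qquad 0<b<\lambda_1 .$$
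Consider
$$\partial_\tau u^p=\Delta u+bu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0\ge0. \tag{1}$$
As in [JX1], $u$ is a solution that is classical up to the boundary and has extinction time $T\in(0,\infty)$. What we use is that $u\in C^{2,1}(\overline\Omega\times(0,T))$, that $u>0$ in $\Omega\times(0,T)$, and that $u(\cdot,\tau)\to0$ in $L^p$ as $\tau\uparrow T$. Such a solution is smooth in the interior. The rescaled function
$$v(x,t)=\Big(\frac{p}{(p-1)(T-\tau)}\Big)^{\frac1{p-1}}u(x,\tau),\qquad t=\frac p{p-1}\log\frac T{T-\tau},$$
solves
$$\partial_tv^p=\Delta v+bv+v^p\ \text{ in }\Omega\times(0,\infty),\qquad v=0\ \text{ on }\partial\Omega. \tag{2}$$

**Theorem** (Jin–Xiong [JX1, Theorem 1.1]). *There are a positive stationary solution $S$ of (2) and constants $C,\sigma>0$ such that*
$$\Big\|\frac{v(\cdot,t)}S-1\Big\|_{C^2(\overline\Omega)}\le Ct^{-\sigma}\qquad\text{for all }t\ge1 .$$
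*If $-\Delta-b-pS^{p-1}$ has trivial kernel in $H_0^1(\Omega)$, the right side can be replaced by $Ce^{-\gamma t}$ with $\gamma>0$. In particular, this holds if all nonnegative stationary solutions on $\Omega$ are nondegenerate. The constants depend only on $n,b,\Omega,u_0$.*

### Previous work

For subcritical $p$ and $b=0$, the bound $cd\le v\le Cd$ is due to DiBenedetto–Kwong–Vespri [DKV]. Convergence was proved in [BH, FS], convergence of the relative error in [BGV], and sharp rates in [BF, CMS]. For critical $p$ and $b=0$, the function $v$ can be unbounded [SWZ]. The main difficulty in the Theorem is therefore to show that $b>0$ prevents concentration, at any energy.

The only proof I know is the original one, which adapts Brendle's work on the Yamabe flow [Br]. It uses:

- Moser iteration and $L^q$ estimates for a curvature quantity;
- Struwe's bubble decomposition;
- coercivity and interaction estimates for sums of bubbles;
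- a Łojasiewicz inequality near bubbling configurations;
- the boundary estimates of [DKV] and [JX2].

The recent related results of Jin–Xiong–Zhou [JXZ] on domains and of Chen–Ma [CM] on closed manifolds also rest on multi-bubble analysis.

### What is new

The statement is that of [JX1]. The proof uses none of the five ingredients above, and it has two new parts.

1. **Exclusion of concentration (Section 3).** We bound $\nabla\log u$ locally in $\Omega$, up to the extinction time. Parabolic comparison preserves the inequality between $u$ and its Kelvin transform on an annulus, as long as it holds on the outer sphere. An elliptic comparison at a fixed time shows that it cannot fail there. The hypotheses $n\ge4$ and $b>0$ enter through the divergence of $b\int_0r^{3-n}\,dr$.
2. **Boundary regularity (Section 6).** We prove convergence in $L^2$ first. This makes the potential in the equation for $v_t$ equal to $o(d^{-2})$, so a barrier $d^\beta$ and interior estimates give a uniform $C^{3,\alpha}$ bound.

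The other ideas are known, and we prove what we need from them. Reflection was used for the Yamabe flow by Ye [Ye]. For moving spheres and the gradient bounds they imply, see [LZ, LL]. Lemma 5 is a one-sphere version of the boundary reflection in [Ha] and [JX1]. Section 5 is Simon's method [Si], with the analyticity observation of [FS]. In Section 6, the time averaging follows an idea in [BF], and the rescaling is as in [DKV].

We take for granted the textbook linear theory (maximum principle, Hopf lemma, and the $W^{2,q}$, Schauder and interior Krylov–Safonov estimates), interpolation, and the $C^1$ and analytic inverse function theorems. The only other result used is the following.

**Łojasiewicz inequality** [Lo]. *If $g$ is real analytic near $0\in\mathbb R^k$, there are $\theta\in(0,\frac12]$ and $C$ such that $|g(\xi)-g(0)|^{1-\theta}\le C|\nabla g(\xi)|$ near $0$.*

**Notation.** Positive constants $c,C$ may depend on $n,b,\Omega$ and the solution, hence on $u_0$, but not on time. We write $f\asymp g$ for $cg\le f\le Cg$. Let $\phi\asymp d$ be a first Dirichlet eigenfunction, and put
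$$A=-\Delta-b,\qquad \mathcal Pf=\partial_tf^p+Af,$$
where the time variable may be $t$ or $\tau$. Let $\tau_0$ correspond to $t=\frac14$, and let $I=[\tau_0,T)$.

## 2. The comparison principle

**Lemma 1.** *Let $D\subset\Omega$ be open. Let $f,g\ge0$ be continuous on $\overline D\times[t_0,t_1]$ and $C^{2,1}$ in $D\times[t_0,t_1]$, with bounded time derivatives. If $\mathcal Pf\le\mathcal Pg$, and $f\le g$ on the parabolic boundary, then $f\le g$.*

*Proof.* Put $w=f-g$. Let $j$ be smooth and convex, vanishing near $(-\infty,0]$, with $0\le j'\le1$. Then $j(w)$ has compact support in $D$ and $j'(w)\Delta w\le\Delta j(w)$. Hence
$$\int_D\phi\,j'(w)\,\partial_t(f^p-g^p)\le\int_D\phi\,\big(bw\,j'(w)-\lambda_1j(w)\big).$$
Integrate in time and let $j'\to\mathbf 1_{(0,\infty)}$. This gives
$$\int_D\phi\,(f^p-g^p)_+(\cdot,t)\le(b-\lambda_1)\int_{t_0}^t\!\int_D\phi\,w_+\le0.\qquad\square$$

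We record some consequences. Comparison with a large multiple of $\phi$ gives a bound $u\le M$ on $\Omega\times I$.

For $k>1$ and $s\in(0,T)$, the function $k\,u(x,s+k^{1-p}(\tau-s))$ solves the equation in (1). It dominates $u$ at $\tau=s$, hence also later. Differentiating at $k=1$ and letting $s\to0$ gives the Bénilan–Crandall inequality [BC], $u_\tau\le u/((p-1)\tau)$. Therefore
$$\Delta u+bu\le Cu^p\quad(\tau\in I),\qquad v_t\le Cv\quad(t\ge\tfrac14). \tag{3}$$
Since $b>0$ and $p>1$, there is $\varepsilon_0>0$ such that
$$\Delta u+\tfrac b2u<0\quad\text{at all points of }\Omega\times I\text{ where }u\le\varepsilon_0. \tag{4}$$
Also $\Delta u\le Cu$, so the Hopf lemma shows that the inner normal derivative of $u$ is positive on $\partial\Omega\times I$. By compactness,
$$d\,|\nabla\log u|\ \text{ is bounded on }\Omega\times[\tau_0,\tau_1]\text{ for each }\tau_1<T. \tag{5}$$

For a centre $x$ and a radius $\rho$, write $r=|y-x|$ and define the Kelvin transform
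$$u_{x,\rho}(y,\tau)=(\rho/r)^{n-2}u(y^*,\tau),\qquad y^*=x+\rho^2(y-x)/r^2 .$$
We have $\Delta u_{x,\rho}(y)=(\rho/r)^{n+2}(\Delta u)(y^*)$ and $u_{x,\rho}^p(y)=(\rho/r)^{n+2}u^p(y^*)$. Thus, wherever $y^*\in\Omega$,
$$\mathcal Pu_{x,\rho}=b\big((\rho/r)^4-1\big)u_{x,\rho}. \tag{6}$$
So $u_{x,\rho}$ is a subsolution outside $B_\rho(x)$ and a supersolution inside it.

## 3. The interior gradient estimate

**Lemma 2.** *For each $\delta>0$ there are $0<r_1<r_2<\delta$, a number $\kappa>1$, and a radial solution $G$ of $\Delta G+\frac b2G=0$ on $\{0<r\le\delta\}$, such that*
$$G(r_1)=r_1^{2-n},\qquad G(r_2)=\kappa\,r_2^{2-n},\qquad G(\delta)=0 .$$

*Proof.* For $G=r^{2-n}\psi(r)$ the equation reads $(r^{3-n}\psi')'=-\frac b2r^{3-n}\psi$. Take the solution with $\psi(\delta)=0$ and $\psi'(\delta)=-1$. If $\psi'<0$ on all of $(0,\delta)$, then $\psi\ge c>0$ near $0$. Since $n\ge4$ and $b>0$, this gives
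$$r^{3-n}\psi'(r)=-\delta^{3-n}+\frac b2\int_r^\delta s^{3-n}\psi(s)\,ds\to+\infty\quad\text{as }r\to0,$$
a contradiction. So $\psi$ has a largest critical point $r_2\in(0,\delta)$. There $\psi>0$ and $\psi''=-\frac b2\psi<0$. Choose $r_1<r_2$ with $0<\psi(r_1)<\psi(r_2)$, and divide $\psi$ by $\psi(r_1)$. $\square$

The next lemma is the key step. It says that a gradient bound at a small scale improves itself.

**Lemma 3.** *For each compact $K\subset\Omega$ there is $\rho_K>0$ with the following property. Let $x\in K$, $0<\rho\le\rho_K$ and $\tau_1\in I$. If*
$$|\nabla\log u|\le \frac{2n}\rho\quad\text{in }B_{\rho/2}(x)\times[\tau_0,\tau_1],$$
*then*
$$\partial_r\log u\ge-\frac{n-2}{2\rho}\quad\text{on }\partial B_\rho(x)\times[\tau_0,\tau_1].$$

*Proof.* Choose $\delta<\operatorname{dist}(K,\partial\Omega)$ so small that $\delta|\nabla\log u(\cdot,\tau_0)|<\frac{n-2}2$ on $\overline B_\delta(x)$ for all $x\in K$. Then $r^{(n-2)/2}u(\cdot,\tau_0)$ increases strictly along the radii of this ball. Comparing its values at $y^*$ and $y$ gives
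$$u>u_{x,\rho}\quad\text{for }\rho<r\le\delta,\ \tau=\tau_0. \tag{7}$$
Take $r_1,r_2,\kappa,G$ from Lemma 2, and choose $\rho_K$ so that
$$\rho_K<\frac{r_1}2,\qquad \frac{4n\rho_K}{r_1}<\log\kappa,\qquad \rho_K^{n-2}M\max_{[r_1,\delta]}G\le\varepsilon_0 .$$

We claim that $u>u_{x,\rho}$ on $\{r=r_2\}\times[\tau_0,\tau_1]$. If not, let $\bar\tau>\tau_0$ be the first time at which equality holds somewhere on $\{r=r_2\}$. Since $u=u_{x,\rho}$ on $\{r=\rho\}$, Lemma 1 with (6) and (7) gives
$$u\ge u_{x,\rho}\quad\text{for }\rho\le r\le r_2,\ \tau_0\le\tau\le\bar\tau. \tag{8}$$

Now fix the time $\bar\tau$. For $r\ge r_1$, the point $y^*$ lies in $B=\overline B_{\rho^2/r_1}(x)\subset B_{\rho/2}(x)$. By hypothesis, the oscillation of $\log u$ on $B$ is at most $4n\rho/r_1<\log\kappa$. With $a=\rho^{n-2}\min_Bu$, we obtain
$$a\,r^{2-n}\le u_{x,\rho}<\kappa\,a\,r^{2-n}\quad\text{for }r\ge r_1. \tag{9}$$
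By (8) and (9), $u\ge aG$ on $\{r=r_1\}$. The same holds on $\{r=\delta\}$, where $G=0$.

It follows that $u\ge aG$ for $r_1\le r\le\delta$. Otherwise $aG/u$ has a maximum $\mu>1$ at an interior point of this annulus. At that point $u<aG\le\varepsilon_0$, and the nonnegative function $\mu u-aG$ vanishes. By (4),
$$0\le(\Delta+\tfrac b2)(\mu u-aG)=\mu(\Delta+\tfrac b2)u<0$$
there, which is impossible.

In particular, on $\{r=r_2\}$ we have $u\ge\kappa a\,r_2^{2-n}>u_{x,\rho}$ by (9). This contradicts the choice of $\bar\tau$ and proves the claim.

By Lemma 1, (8) now holds up to time $\tau_1$. It is an equality on $\{r=\rho\}$, so there
$$0\le\partial_r(u-u_{x,\rho})=2\partial_ru+\frac{n-2}\rho\,u.\qquad\square$$

**Proposition 4.** *For each compact $K\subset\Omega$, the function $|\nabla\log u|$ is bounded on $K\times I$.*

*Proof.* Let $K_j=\{x\in\Omega:d(x)\ge1/j\}$. Put $\omega(x)=\min\{\rho_{K_j},d(x)^2\}$, where $j$ is the least index with $x\in K_j$. For $c_1\in(0,1]$ define
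$$\ell(x)=c_1\inf_{y\in\Omega}\big(\omega(y)+|x-y|\big),\qquad Q(\tau)=\sup_\Omega\ \ell\,|\nabla\log u(\cdot,\tau)| .$$
The function $\ell$ is positive in $\Omega$, because $\omega$ is locally bounded away from zero. It is $1$-Lipschitz and $\ell\le\omega\le d^2$, so also $\ell\le d$. By (5), $\ell|\nabla\log u|$ extends continuously by zero to $\partial\Omega\times I$. Hence $Q$ is finite and continuous. Fix $c_1$ so that $Q(\tau_0)<n$.

Suppose that $Q$ first reaches $n$ at a time $\tau_1\in I$. Given $y\in\Omega$ and a unit vector $e$, put $\rho=\ell(y)/2$ and $x=y-\rho e$. The Lipschitz bound gives $\rho\le\ell(x)\le\omega(x)$, and $\ell\ge\rho/2$ on $B_{\rho/2}(x)$. Thus $|\nabla\log u|\le2n/\rho$ on $B_{\rho/2}(x)\times[\tau_0,\tau_1]$, and Lemma 3 yields
$$e\cdot\nabla\log u(y,\tau_1)\ge-\frac{n-2}{\ell(y)} .$$
Since $y$ and $e$ are arbitrary, $Q(\tau_1)\le n-2$, a contradiction. So $Q<n$ on $I$. $\square$

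## 4. Global bounds

**Lemma 5.** *There is a compact $K\subset\Omega$ with nonempty interior such that $\max_{\overline\Omega}u(\cdot,\tau)\le2^{n-2}\max_Ku(\cdot,\tau)$ for all $\tau\in I$.*

*Proof.* Let $\nu=\nu(z)$ be the inner unit normal at $z\in\partial\Omega$. Fix $R>0$ such that, for every $z$, the ball $B_{2R}(z-2R\nu)$ misses $\Omega$ and $d(z+s\nu)=s$ for $0\le s\le3R$. Take the centre $x=z-R\nu$. The exterior ball condition can be rewritten as
$$|y-x|^2\ge R^2+\tfrac12|y-z|^2\qquad(y\in\overline\Omega).$$
So $\overline\Omega\cap\overline B_{R+3s}(x)$ shrinks to $z$ as $s\to0$, uniformly in $z$. Since $\partial_\nu u(\cdot,\tau_0)>0$ on $\partial\Omega$, we can fix $s\in(0,R)$, independent of $z$, such that $\partial_ru(\cdot,\tau_0)>0$ on this set. In particular, a ray from $x$ that has entered $\Omega$ cannot return to $\partial\Omega$ while $r\le R+3s$.

Let $\rho=R+s$ and $D=\Omega\cap B_\rho(x)$. For $y\in D$ we have $|y-x|<|y^*-x|\le\rho^2/R\le R+3s$. Hence $y^*\in\Omega$, and
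$$u(y,\tau_0)\le u(y^*,\tau_0)\le u_{x,\rho}(y,\tau_0).$$
At each point of $\partial D$, either $u=0$ or $u=u_{x,\rho}$. By (6) and Lemma 1, $u\le u_{x,\rho}$ on $D\times I$.

If $d(y)<s$, apply this with $z$ the boundary point nearest to $y$. Then $y\in D$, $d(y^*)\ge s$ and $u(y,\tau)\le2^{n-2}u(y^*,\tau)$. So $K=\{y\in\Omega:d(y)\ge s\}$ has the required property. $\square$

**Proposition 6.** *We have $v\asymp d$ on $\Omega\times[\frac14,\infty)$.*

*Proof.* Let $m(\tau)=\max u(\cdot,\tau)$. Since $\Omega$ is connected, Proposition 4 and Lemma 5 give $u\asymp m$ on $K\times I$. So $Y=\int_\Omega u^p\phi$ satisfies
$$Y\asymp m^p,\qquad -Y'=(\lambda_1-b)\int_\Omega u\phi\asymp m .$$
Thus $-(Y^{1-1/p})'\asymp1$. Integrating from $\tau$ to $T$ gives $m^{p-1}\asymp T-\tau$. In other words, $v\le C$ in $\Omega$ and $v\ge c$ in $K$, for $t\ge\frac14$.

Fix a smooth $\chi\ge0$, not identically zero, supported in $K$. Then $c\chi\le\mathcal Pv=v^p\le C$. The Dirichlet solutions $A^{-1}\chi$ and $A^{-1}1$ are comparable to $d$, by the maximum principle and the Hopf lemma. So is $v(\cdot,\frac14)$. For small $\varepsilon>0$, Lemma 1 therefore gives
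$$\varepsilon A^{-1}\chi\le v\le\varepsilon^{-1}A^{-1}1\qquad(t\ge\tfrac14).\qquad\square$$

## 5. Convergence in $L^2$

On $H=H^1_0(\Omega)$ consider the $C^2$ functional
$$E(f)=\frac12\int_\Omega(|\nabla f|^2-bf^2)-\frac1{p+1}\int_\Omega|f|^{p+1}.$$
Equation (2) says that $\partial_tv^p=-E'(v)$. Put $J(t)=\|\partial_tv^p\|_{L^2}$. Since $v$ is bounded, $E(v)$ is bounded below and
$$\frac d{dt}E(v)=-p\int_\Omega v^{p-1}v_t^2\le-cJ^2. \tag{10}$$
Hence $J(t_k)\to0$ along some sequence $t_k\to\infty$. Now $v=A^{-1}(v^p-\partial_tv^p)$, and $A^{-1}:L^2\to H$ is compact. After passing to a subsequence, $v(t_k)\to S$ in $H$, where $AS=S^p$. By Proposition 6, $S\asymp d$.

Let $L=A-pS^{p-1}$, and let $N$ be its kernel in $H$.

**Lemma 7.** *There is $\theta\in(0,\frac12]$ such that $|E(f)-E(S)|^{1-\theta}\le C\|E'(f)\|_{H^{-1}}$ for all $f$ near $S$ in $H$. If $N=\{0\}$, one can take $\theta=\frac12$.*

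*Proof.* Fix $q>n+1$ and put $X=W^{2,q}\cap W_0^{1,q}\subset C^1(\overline\Omega)$. The space $N$ is finite dimensional and lies in $X$. Let $\Pi$ be the $L^2$-orthogonal projection onto $N$, and set
$$\Phi(f)=E'(f)+\Pi(f-S).$$
Since $L$ is symmetric, $\Phi'(S)=L+\Pi$ is injective. By the Fredholm alternative, it is an isomorphism both $H\to H^{-1}$ and $X\to L^q$. In particular, $\Phi$ has a $C^1$ local inverse $\Psi$ from a neighbourhood of $0$ in $H^{-1}$ into $H$.

Since $\|h/S\|_{L^\infty}\le C\|h\|_X$, the series $(S+h)^a=S^a\sum_k\binom ak(h/S)^k$, for $a=p$ and $a=p+1$, converges in $L^\infty$ for small $h\in X$. So $E:X\to\mathbb R$ and $\Phi:X\to L^q$ are analytic near $S$. By the analytic inverse function theorem and local uniqueness, $\Psi:L^q\to X$ is analytic near $0$. Therefore $g=E\circ\Psi|_N$ is analytic near $0$.

For $f$ near $S$ in $H$, put $\xi=\Pi(f-S)$ and $\epsilon=\|E'(f)\|_{H^{-1}}$. Then $f=\Psi(\xi+E'(f))$, so $\|f-\Psi(\xi)\|_H\le C\epsilon$. As $E'$ is Lipschitz near $S$, we have $\|E'\|_{H^{-1}}\le C\epsilon$ on the segment from $f$ to $\Psi(\xi)$. Hence
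$$|E(f)-g(\xi)|\le C\epsilon^2,\qquad|\nabla g(\xi)|\le C\epsilon .$$
The Łojasiewicz inequality for $g$ gives $|E(f)-E(S)|\le C\epsilon^2+C\epsilon^{1/(1-\theta)}$. The last term is absent if $N=\{0\}$. $\square$

**Proposition 8.** *For $t\ge1$ we have $\|v^p(t)-S^p\|_{L^2}\le Ct^{-\theta}$. If $N=\{0\}$, the decay is exponential.*

*Proof.* Put $Z(t)=\|v^p(t)-S^p\|_{L^2}$ and $\mathcal E(t)=E(v(t))-E(S)$. Then $\mathcal E$ decreases to $0$, and $Z(t_k)\to0$. We may assume $\mathcal E>0$, since otherwise $v=S$ for large $t$ by (10). Using $AS=S^p$,
$$\tfrac12\langle A(v-S),v-S\rangle=\mathcal E+\int_\Omega\Big(\frac{v^{p+1}-S^{p+1}}{p+1}-S^p(v-S)\Big)\le\mathcal E+CZ .$$
So there is $\varepsilon>0$ such that Lemma 7 applies to $v(t)$ whenever $t$ is large and $Z(t)\le\varepsilon$. At such times $\mathcal E^{1-\theta}\le CJ$, and (10) gives
$$J\le-C_1(\mathcal E^\theta)',\qquad\mathcal E'\le-c\,\mathcal E^{2-2\theta}. \tag{11}$$

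Choose $k$ large, with $Z(t_k)+C_1\mathcal E(t_k)^\theta<\varepsilon$. Since $|Z(t)-Z(s)|\le\int_s^tJ$ for $s<t$, the first inequality in (11) shows that $Z$ cannot reach $\varepsilon$ after time $t_k$. Thus (11) holds for all $t\ge t_k$, and
$$Z(t)\le\lim_{j\to\infty}\Big(Z(t_j)+\int_t^{t_j}J\Big)\le C_1\mathcal E(t)^\theta .$$
The second inequality in (11) gives $\mathcal E\le C/t$ in all cases, and exponential decay when $\theta=\frac12$. $\square$

## 6. Convergence of the relative error

Fix $\alpha=\frac12\min\{1,p-1\}$ and $\beta=1-\alpha$.

**Proposition 9.** *We have $\|v(\cdot,t)\|_{C^{3,\alpha}(\overline\Omega)}\le C$ for all $t\ge1$.*

*Proof.* **Step 1: $v/S\to1$ uniformly.** Fix $h>0$. Let $v_+$ and $v_-$ be the time averages of $v$ over $[t,t+h]$ and $[t-h,t]$. By Proposition 8 and boundedness, $v^p\to S^p$ in $L^q$ for every finite $q$. Averaging the equation $Av=v^p-\partial_tv^p$ therefore shows that $Av_\pm\to S^p$ in $L^q$ as $t\to\infty$. Hence $v_\pm\to S$ in $C^1(\overline\Omega)$, and $v_\pm/S\to1$ uniformly. By (3),
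$$e^{-Ch}v_+\le v(\cdot,t)\le e^{Ch}v_- .$$
Let $t\to\infty$ and then $h\to0$.

**Step 2: rescaling.** For $x\in\Omega$ and $t\ge\frac12$, put $r=c_0d(x)$. Here $c_0\le\frac12$ is fixed so that $r^{p+1}\le\frac14$ for all $x$. Define
$$W(y,s)=r^{-1}v(x+ry,\,t+r^{p+1}s)\quad\text{on }B_1\times(-1,0].$$
Then $W\asymp1$ by Proposition 6, and
$$pW^{p-1}W_s=\Delta W+br^2W+r^{p+1}W^p. \tag{12}$$
This equation is uniformly parabolic. The interior Krylov–Safonov and Schauder estimates bound every derivative of $W$ on $B_{1/2}\times(-\frac12,0]$, uniformly in $(x,t)$. In particular,
$$|\nabla^kv|\le C_kd^{1-k},\qquad|v_t|\le Cd^{-p}. \tag{13}$$
For small $h>0$, Taylor's formula gives
$$r^p|v_t(x,t)|=|W_s(0,0)|\le h^{-1}|W(0,0)-W(0,-h)|+Ch .$$
By Step 1, the difference on the right tends to $0$ as $t\to\infty$, uniformly in $x$. So $\sup_\Omega d^p|v_t|\to0$ as $t\to\infty$. On bounded time intervals $v_t$ is bounded, because the solution is classical. Together these facts give
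$$d^p|v_t|\to0\quad\text{as }d\to0,\ \text{ uniformly for }t\ge\tfrac12. \tag{14}$$

**Step 3: $|v_t|\le Cd^\beta$ for $t\ge\frac34$.** Differentiating (2) gives $\mathcal Lv_t=0$, where
$$\mathcal L=pv^{p-1}\partial_t-\Delta-V,\qquad V=b+pv^{p-1}-p(p-1)v^{p-2}v_t .$$
By (14), $V=o(d^{-2})$ as $d\to0$, uniformly for $t\ge\frac12$. Also $-\Delta d^\beta=\beta(1-\beta)d^{\beta-2}+O(d^{\beta-1})$. So in a fixed collar $U=\{x\in\Omega:d(x)<\delta\}$,
$$\mathcal Ld^\beta\ge c\,d^{\beta-2}\qquad(t\ge\tfrac12).$$

Let $\eta(t)$ be smooth, with $\eta(\frac12)=0$ and $\eta=1$ on $[\frac34,\infty)$, and let $w=\pm\eta v_t$. Then $\mathcal Lw=\pm pv^{p-1}\eta'v_t$ is bounded. Moreover, $w$ vanishes on $\partial\Omega$ and at $t=\frac12$, and it is bounded on $\{d=\delta\}$ by (13). So for a large constant $\Lambda$, the function $g=\Lambda d^\beta-w$ satisfies $\mathcal Lg\ge d^{\beta-2}$ in $U\times[\frac12,\infty)$, and $g\ge0$ on the parabolic boundary.

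Fix $t_1<\infty$. For $\frac12\le t\le t_1$ we have $|V|\le C(t_1)/d$. Since $\beta<1$, it follows that $\mathcal L(g+\varepsilon)>0$ on $U\times[\frac12,t_1]$ for all small $\varepsilon>0$. At a first zero of $g+\varepsilon$ we would have $\mathcal L(g+\varepsilon)\le0$, so there is no such zero. Letting $\varepsilon\to0$ and then $t_1\to\infty$ gives $g\ge0$. This is the claim in $U$. Outside $U$ it follows from (13).

**Step 4: elliptic regularity.** Let $t\ge1$. Differentiating (12) shows that $W_s$ solves a homogeneous linear uniformly parabolic equation on $B_{1/2}\times(-\frac12,0]$. Its coefficients and their derivatives are uniformly bounded by Step 2, and $|W_s|\le Cr^{p+\beta}$ by Step 3. Interior estimates give $|\nabla^kv_t|\le Cd^{\beta-k}$ for $k\le2$.

Combining this with (13) and $v\asymp d$, we find that $F=v^p-pv^{p-1}v_t$ satisfies
$$|\nabla^kF|\le Cd^{\,p-\alpha-k}\le Cd^{\,1+\alpha-k},\qquad k=0,1,2 .$$
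Hence $|\nabla F(x)-\nabla F(y)|\le C|x-y|^\alpha$: use $k=2$ if $|x-y|\le d(x)/2$, and $k=1$ otherwise. So $F(\cdot,t)$ is bounded in $C^{1,\alpha}(\overline\Omega)$. Since $Av=F$ in $\Omega$ and $v=0$ on $\partial\Omega$, the elliptic Schauder estimate completes the proof. $\square$

**Proof of the Theorem.** By Proposition 9, the limit $S$ also lies in $C^{3,\alpha}(\overline\Omega)$. We have $|v-S|^p\le|v^p-S^p|$. Interpolation between $L^{2p}$ and $C^{3,\alpha}$ therefore gives $\vartheta>0$ such that
$$\|v(\cdot,t)-S\|_{C^3(\overline\Omega)}\le C\|v^p(\cdot,t)-S^p\|_{L^2}^{\vartheta}\qquad(t\ge1).$$

If $f\in C^3(\overline\Omega)$ vanishes on $\partial\Omega$, then in normal coordinates near the boundary
$$\frac{f(z+s\nu)}s=\int_0^1\nu\cdot\nabla f(z+\zeta s\nu)\,d\zeta .$$
So $\|f/d\|_{C^2}\le C\|f\|_{C^3}$ in a collar. Apply this to $f=v-S$ and to $f=S$, and use $S\ge cd$. We obtain
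$$\Big\|\frac{v(\cdot,t)}S-1\Big\|_{C^2(\overline\Omega)}\le C\|v(\cdot,t)-S\|_{C^3(\overline\Omega)}\le C\|v^p(\cdot,t)-S^p\|_{L^2}^{\vartheta}\qquad(t\ge1).$$
Both rates now follow from Proposition 8. $\square$

**Remark.** Sections 5 and 6 use only equation (2), the bounds $v\asymp d$ and $v_t\le Cv$, and the embedding $H^1_0\subset L^{p+1}$. For $b=0$ and subcritical $p>1$, in any dimension, $v\asymp d$ for $t\ge\frac14$ is the global Harnack principle of [DKV], and $v_t\le Cv$ follows as in Section 2. With that one citation, the same two sections also prove the subcritical result [JX1, Theorem 1.2].
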